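\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\R^3}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\Dc}{\cD(\textup{curl},\Phi)}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\title{Ground and bound states of a periodic curl-curl problem\\ by a fixed point iteration}
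\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Mederski, Schino, and Szulkin: the equation $\nabla\times\nabla\times\UU=f(x,\UU)$ in $\rr$, with a periodic nonlinearity of Orlicz growth, has a ground state and, if $f$ is odd, infinitely many geometrically distinct solutions. The equation is rewritten as a fixed point problem for an operator whose iterates decrease the energy. One step of the iteration yields the ground state. The Borsuk--Ulam theorem, applied on the boundary of the basin of attraction of zero, yields the multiplicity. No flow, deformation lemma, minimax value, or index theory is needed, and the strict convexity assumption of the original theorem is removed.
\end{abstract}

\section{Introduction and statement of the results}

In this paper, we consider the curl-curl problem
\begin{equation}\label{e-curl}
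\nabla\times\nabla\times\UU=f(x,\UU), \quad \UU\colon\rr\to\rr,
\end{equation}
with $f=\nabla_\UU F$, which comes from Maxwell's equations in a nonlinear medium. Its weak solutions are the critical points of
\[
E(\UU)=\int_{\rr}\frac12|\nabla\times\UU|^2-F(x,\UU)\,dx.
\]
The quadratic part of $E$ vanishes on all gradients, so $E$ is strongly indefinite and $E'$ is not weakly continuous. In addition, translations destroy compactness.

The variational study of \eqref{e-curl} was started by Benci and Fortunato \cite{BenFor}, who proposed to eliminate the curl-free component by a convex minimization. Cylindrically symmetric solutions were found by Azzollini, Benci, D'Aprile, and Fortunato \cite{ABDF}. Without symmetry, Bartsch and Mederski \cite{BM1,BM2} treated bounded domains, and Mederski \cite{Med15} found a ground state in $\rr$ for periodic nonlinearities of double-power type. Mederski, Schino, and Szulkin \cite{MSS} then passed to Orlicz growth and obtained infinitely many solutions. Their result is the main theorem of Chapter 3 of Schino's thesis \cite[Theorem 3.1.1]{Schino}, in a slightly more general form, and it is the theorem we prove here. Its proof in \cite{MSS,Schino} rests on a critical point theory built from a pseudo-gradient flow, a variant of the Cerami condition, entrance time maps, and Benci's pseudoindex.

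More recently, Mandel \cite{Man1} gave a dual variational proof, which also allows a variable permeability. It requires $f(x,\UU)=f_0(x,|\UU|)\UU/|\UU|$ with $f_0(x,s)/s$ increasing and of double-power type, so it does not cover the whole theorem. Its multiplicity part relies on an abstract result from \cite{Man2}, which is again proved with a pseudo-gradient flow and a pseudoindex.

Let $\Phi$ be an $N$-function (cf. \cite{RaoRen}), with right derivative $\Phi'$, such that
\begin{itemize}
\item[(N1)] the $\Delta_2$ and $\nabla_2$ conditions hold globally for $\Phi$;
\item[(N2)] $\Phi(t)/t^6\to0$ both as $t\to0$ and as $t\to\infty$;
\item[(N3)] $\Phi(t)/t^2\to\infty$ as $t\to\infty$.
\end{itemize}
The hypotheses of \cite{Schino} on $F\colon\rr\times\rr\to\R$ are the following. They are required for every $x$ outside a fixed null set and all $\UU,\VV\in\rr$.
\begin{itemize}
\item[(F1)] $F(x,\cdot)$ is differentiable, and $f=\nabla_\UU F$ is a Carath\'eodory function which is $\Z^3$-periodic in $x$.
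\item[(F2)] $F(x,\cdot)$ is strictly convex, uniformly with respect to $x$.
\item[(F3)] $|f(x,\UU)|\le c_1\Phi'(|\UU|)$ and $F(x,\UU)\ge c_2\Phi(|\UU|)$, with constants $c_1,c_2>0$.
\item[(F4)] $f(x,\UU)\cdot\UU\ge2F(x,\UU)$.
\item[(F5)] If $f(x,\UU)\cdot\VV=f(x,\VV)\cdot\UU>0$, then
\[
F(x,\UU)-F(x,\VV)\le\frac{\bigl(f(x,\UU)\cdot\UU\bigr)^2-\bigl(f(x,\UU)\cdot\VV\bigr)^2}{2f(x,\UU)\cdot\UU}.
\]
\end{itemize}
We list (F2) only for comparison, as we never use it. The functional $E$ is defined on
\[
\Dc:=\bigl\{\UU\in L^\Phi(\rr,\rr)\bigm|\nabla\times\UU\in L^2(\rr,\rr)\bigr\},
\]
and its nontrivial critical points belong to the Nehari--Pankov set
\[
\fN:=\bigl\{\UU\in\Dc\setminus\{0\}\bigm|E'(\UU)(\UU)=E'(\UU)(\nabla\varphi)=0\ \ \forall\varphi\in\cC_c^\infty(\rr)\bigr\}.
\]
For $z\in\Z^3$, we write $z*\UU:=\UU(\cdot+z)$.

\begin{Th}\label{T:main}
Let (N1)--(N3), (F1), and (F3)--(F5) be satisfied.
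\begin{itemize}
\item[(a)] There is $\UU\in\fN$ with $E'(\UU)=0$ and $E(\UU)=\inf_\fN E>0$.
\item[(b)] If $F$ is even in $\UU$, then \eqref{e-curl} has solutions $\UU_n\in\fN$, $n\ge1$, whose orbits $\Z^3*\UU_n$ are pairwise disjoint.
\end{itemize}
\end{Th}

\begin{Rem}
Omitting (F2) does enlarge the class of nonlinearities. Let $\Phi'(t)=\min\{t^3,t^7\}$ for $t\ge0$ and $F(\UU)=\Phi(\nu(\UU))$, where $\nu$ is a norm of class $\cC^1$ away from $0$ whose unit sphere contains a segment. Then (F2) fails, whereas (N1)--(N3), (F1), (F3), and (F4) clearly hold. Condition (F5) follows from $f(\UU)\cdot\VV\le\Phi'(\nu(\UU))\nu(\VV)$, with equality for $\VV=\UU$, and the monotonicity of $\Phi'(t)/t$.
\end{Rem}

Let us describe the proof. After the reduction of \cite{BenFor}, the energy becomes $J(v)=\frac12\|v\|^2-I(v)$ on a Hilbert space, with $I$ convex. The operator $T=\nabla I$ satisfies
\[
J(Tv)\le J(v)-\tfrac12\|Tv-v\|^2,
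\]
so $T$ itself can serve as the deformation. If there are finitely many critical orbits, then every sequence of iterates starting on the boundary of the basin of attraction of $0$ converges to a nontrivial solution. The energy and the sign of this limit determine an odd map which the Borsuk--Ulam theorem forbids. Working with $T$ also shortens the analysis: we need neither the continuity of the minimizing curl-free component, nor a.e.\ convergence, nor a Brezis--Lieb lemma.

Several ingredients are borrowed. The iteration $v\mapsto\nabla I(v)$ is the DC algorithm of nonconvex optimization \cite{PhamLe}. The boundary of the basin of attraction of zero has been used for parabolic flows, e.g., by Quittner \cite{Quittner} and, together with the genus, by Wei and Weth \cite{WeiWeth}. Lemma \ref{L:stable} is a form of the discreteness of Palais--Smale sequences, as in \cite{BarDing,SzWe}. Lemma \ref{L:bdd}, Proposition \ref{P:point}, and the cut-off in Proposition \ref{P:weak} adapt arguments of \cite{MSS}. What we add is the way these ideas are combined in Section \ref{S:abstract}, and the removal of (F2). Apart from textbook facts, everything is proved below.

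\section{Functional and Orlicz setting}\label{S:setting}

We write $L^\Phi:=L^\Phi(\rr,\rr)$, with Luxemburg norm $|\cdot|_\Phi$, and $\Psi$ for the complementary function of $\Phi$. We use the following consequences of (N1), see \cite[Chapters III and IV]{RaoRen}. The space $L^\Phi$ consists of the measurable $\UU$ with $\int_{\rr}\Phi(|\UU|)\,dx<\infty$. It is reflexive, with dual $L^\Psi$. A sequence $\UU_n\in L^\Phi$ is bounded, resp.\ tends to $0$, if and only if the same is true of $\int_{\rr}\Phi(|\UU_n|)\,dx$.

By (N2) and (N3), for every $\varepsilon>0$ and $t\ge0$,
\begin{equation}\label{e-Phi}
\Phi(t)\le Ct^6 \quad\text{and}\quad t^2\le\varepsilon\Phi(t)+C_\varepsilon.
\end{equation}
Hence $\cD:=\cD^{1,2}(\rr,\rr)\hookrightarrow L^\Phi\hookrightarrow L^2_\textup{loc}(\rr,\rr)$. Define
\[
\cV:=\{v\in\cD\mid\nabla\cdot v=0\},\qquad\cW:=\{w\in L^\Phi\mid\nabla\times w=0\}.
\]
Then $\cW$ is closed in $L^\Phi$, and $\cV$ is an infinite-dimensional Hilbert space with norm $\|v\|:=|\nabla v|_2=|\nabla\times v|_2$ and scalar product $(\cdot|\cdot)$. By Poincar\'e's lemma, every $w\in\cW$ equals $\nabla\xi$ for some $\xi\in H^1_\textup{loc}(\rr)$.

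\begin{Lem}\label{L:Hel}
$\Dc=\cV\oplus\cW$, and $\{\nabla\varphi\mid\varphi\in\cC_c^\infty(\rr)\}$ is dense in $\cW$.
\end{Lem}
\begin{proof}
Clearly $\cV\cap\cW=\{0\}$. Given $\UU\in\Dc$, put $b:=\nabla\times\UU$. Since $b$ is square-integrable and divergence-free, the formula $\hat v(k)=\mathrm{i}k\times\hat b(k)/|k|^2$ defines $v\in\cV$ with $\nabla\times v=b$. Thus $\UU-v\in\cW$.

Let $w=\nabla\xi\in\cW$ and let $a_n$ be the mean of $\xi$ on $B_{2n}$. The potential estimate \cite[Lemma 7.16]{GT} gives, a.e.\ in $B_{2n}$,
\[
\frac{|\xi-a_n|}{n}\le C\,k_n*|w|,\qquad k_n(x):=\frac{\chi_{B_{4n}}(x)}{n|x|^2},\qquad|k_n|_1=16\pi,
\]
where $*$ is the convolution and $C$ does not depend on $n$. Take $\zeta\in\cC_c^\infty(B_2)$ equal to $1$ on $B_1$, and let $\varphi_n$ be the mollification of $\zeta(\cdot/n)(\xi-a_n)$ at scale $1/n$. Jensen's inequality gives $|k*u|_\Phi\le|k|_1|u|_\Phi$, so $\nabla\varphi_n$ is bounded in $L^\Phi$. It tends to $w$ in $L^1_\textup{loc}$, hence weakly in $L^\Phi$. Since closed subspaces are weakly closed, the proof is complete.
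\end{proof}

In particular, $\cC_c^\infty(\rr,\rr)$ is dense in $\Dc$, so our space coincides with the completion used in \cite{MSS}. The next lemma is the zero-mass version \cite{Med21} of Lions's lemma.

\begin{Lem}\label{L:Lions}
If $u_n\in\cD$ is bounded and $z_n*u_n\wto0$ for every sequence $z_n\in\Z^3$, then $|u_n|_\Phi\to0$. This applies, in particular, if $u_n\wto0$ and the supports of $u_n$ lie in a fixed ball.
\end{Lem}
\begin{proof}
Let $Q$ range over the cubes $z+[0,1]^3$, $z\in\Z^3$. By Rellich's theorem, $\sigma_n:=\sup_Q\int_Q|u_n|\,dx\to0$. Fix $\delta>0$ and set $m_Q:=|Q\cap\{|u_n|>2\delta\}|\le\sigma_n/\delta$. When $\sigma_n\le\delta$, the mean of $u_n$ on $Q$ has modulus at most $\delta$, so the Sobolev--Poincar\'e inequality yields $\delta^2m_Q^{1/3}\le C\int_Q|\nabla u_n|^2\,dx$. Consequently,
\[
|\{|u_n|>2\delta\}|=\sum_Qm_Q\le C\delta^{-2}(\sigma_n/\delta)^{2/3}|\nabla u_n|_2^2\to0.
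\]
By (N2), for every $\varepsilon>0$ there are $\delta,C_\varepsilon>0$ with $\Phi(t)\le\varepsilon t^6+C_\varepsilon\chi_{\{t>2\delta\}}$. Hence $\int_{\rr}\Phi(|u_n|)\,dx\to0$. In the particular case, $u_n\to0$ in $L^2$, so all translates tend weakly to $0$.
\end{proof}

Finally, (F3) and (F4) give $F(x,0)=0$. Hence $F$ is periodic in $x$ and
\begin{equation}\label{e-growth}
c_2\Phi(|\UU|)\le F(x,\UU)\le c_1\Phi(|\UU|),\qquad|f(x,\UU)||\VV|\le c_1\Phi(|\UU|+|\VV|),
\end{equation}
the last inequality because $\Phi'(s)t\le\Phi(s+t)$. Thus $\UU\mapsto f(\cdot,\UU)$ maps bounded subsets of $L^\Phi$ to bounded subsets of $L^\Psi$. By dominated convergence, $\int_{\rr}F(x,\UU)\,dx$ has the G\^ateaux derivative $\VV\mapsto\int_{\rr}f(x,\UU)\cdot\VV\,dx$ on $L^\Phi$, and likewise with a bounded weight. This is all the differentiability we need.

\section{An abstract critical point theory}\label{S:abstract}

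Let $X$ be an infinite-dimensional Hilbert space on which a group $G$ acts by linear isometries. Let $I\colon X\to[0,\infty[$ be $G$-invariant and $T\colon X\to X$ be $G$-equivariant. We define
\begin{gather*}
J(v):=\tfrac12\|v\|^2-I(v),\qquad M(v):=(v-Tv|v),\\
\cN:=\{v\in X\setminus\{0\}\mid M(v)=0\},\qquad\cK:=\{v\in X\mid Tv=v\},
\end{gather*}
and we make the following assumptions.
\begin{itemize}
\item[(T1)] $I(u)\ge I(v)+t(Tv|u)-\frac{1+t^2}{2}(Tv|v)$ for all $u,v\in X$ and $t\ge0$.
\item[(T2)] $I(v)\le C\|v\|^6$ for all $v\in X$.
\item[(T3)] If $\|v_n\|\to\infty$ and $J(v_n)\ge0$, then $v_n/\|v_n\|\wto0$.
\item[(T4)] If $v_n\wto v$, then $Tv_n\wto Tv$ and $2J(v)-M(v)\le\liminf_n\bigl(2J(v_n)-M(v_n)\bigr)$.
\item[(T5)] If $u_n,v_n$ are bounded and $Tu_n-Tv_n\not\to0$, then there are $g_n\in G$ such that, along a subsequence, $g_nu_n\wto u$ and $g_nv_n\wto v$ with $u\ne v$.
\end{itemize}

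\begin{Th}\label{T:abstract}
Suppose that (T1)--(T5) hold.
\begin{itemize}
\item[(a)] $c:=\inf_\cN J$ is positive and is attained at a point of $\cK\cap\cN$.
\item[(b)] If $I$ is even, $T$ is odd, and $\kappa:=\inf\{\|u-v\|\mid u,v\in\cK,\ u\ne v\}>0$, then $J(\cK)$ is infinite.
\end{itemize}
\end{Th}

We begin with some immediate consequences of the assumptions. For $t=1$, (T1) reads $(Tv|u-v)\le I(u)-I(v)$. Together with (T2), this gives $T0=0$ and, taking $\|u-v\|=\|v\|$, $\|Tv\|\le C\|v\|^5$. It also gives $|I(u)-I(v)|\le(\|Tu\|+\|Tv\|)\|u-v\|$, so $J$ is continuous. So is $T$: apply (T5) to a convergent sequence and the constant sequence equal to its limit.

For $t=0$ and $u=0$, (T1) reads $M(v)\le2J(v)$. We fix $r>0$ such that
\begin{equation}\label{e-small}
\|Tv\|\le\tfrac12\|v\|,\quad\text{hence}\quad2J(v)\ge M(v)\ge\tfrac12\|v\|^2,\qquad\text{whenever }\|v\|\le r.
\end{equation}
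By (T3), $\{J\ge0\}$ has bounded intersection with every finite-dimensional subspace.

Lastly, replacing $u$ with $tu$ in (T1) and expanding the squares, we obtain
\begin{equation}\label{e-key}
J(tu)\le J(v)+\frac{t^2-1}{2}M(v)+\frac{t^2}{2}\bigl(\|u-Tv\|^2-\|v-Tv\|^2\bigr)
\end{equation}
for all $u,v\in X$ and $t\ge0$. The choice $t=1$, $u=Tv$ gives
\begin{equation}\label{e-descent}
J(Tv)\le J(v)-\tfrac12\|Tv-v\|^2.
\end{equation}

\begin{Lem}\label{L:bdd}
For every $\beta\ge0$, the set $\{v\in X\mid0\le J(v)\le\beta,\ |M(v)|\le1\}$ is bounded.
\end{Lem}
\begin{proof}
Suppose that it contains $v_n$ with $\|v_n\|\to\infty$, and set $u_n:=\sqrt{2\beta+2}\,v_n/\|v_n\|$. For $n\gg1$, \eqref{e-key} with $u=v=v_n$ and $t\le1$ yields $J(u_n)\le\beta+\frac12$. Therefore
\[
(Tu_n|u_n)=\|u_n\|^2-M(u_n)\ge\|u_n\|^2-2J(u_n)\ge1,
\]
and $Tu_n\not\to0$. By (T5), applied to $u_n$ and $0$, there are $g_n\in G$ with $g_nu_n\not\wto0$. This contradicts (T3) for the sequence $g_nv_n$.
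\end{proof}

\begin{proof}[Proof of Theorem \ref{T:abstract} (a)]
If $u\ne0$, then $M(tu)>0$ for small $t>0$ and $M(tu)\le2J(tu)<0$ for large $t$. Thus every ray from the origin meets $\cN$. If $v\in\cN$, then $\|v\|>r$ by \eqref{e-small}, and \eqref{e-key} with $u=v$ gives $J(v)\ge J(rv/\|v\|)\ge r^2/4$. Hence $0<c<\infty$.

Let $v_n\in\cN$ satisfy $J(v_n)\to c$. By Lemma \ref{L:bdd}, $v_n$ is bounded, and so is $Tv_n$. Moreover, $M(v_n)=0$ implies $\|Tv_n\|\ge\|v_n\|>r$. Choose $t_n>0$ with $t_nTv_n\in\cN$. Then $t_n>r/\|Tv_n\|$ is bounded away from $0$, and \eqref{e-key} with $u=Tv_n$ gives
\[
c\le J(t_nTv_n)\le J(v_n)-\frac{t_n^2}{2}\|Tv_n-v_n\|^2.
\]
It follows that $Tv_n-v_n\to0$. Since $Tv_n\not\to0$, (T5) allows us to assume, after replacing $v_n$ with $g_nv_n$ and passing to a subsequence, that $v_n\wto v\ne0$. By (T4), $Tv=v$, so $v\in\cN$, and $J(v)\le c$.
\end{proof}

For the rest of this section, we assume $\kappa>0$. We first show that the iterates cannot travel far without losing energy.

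\begin{Lem}\label{L:stable}
For all $R>0$ and $\varepsilon\in\,]0,\kappa[$ there is $\delta>0$ such that
\[
\|v\|\le R\ \text{ and }\ \inf_nJ(T^nv)\ge J(v)-\delta\quad\Longrightarrow\quad\sup_n\|T^nv-v\|\le\varepsilon.
\]
\end{Lem}
\begin{proof}
Otherwise, for every $k\ge1$ there is a counterexample $v_k$ with $\delta=1/k$. Let $u_k$ be the first iterate of $v_k$ with $\|u_k-v_k\|>\varepsilon$. By \eqref{e-descent}, consecutive iterates of $v_k$ are at distance at most $\sqrt{2/k}$. Hence
\[
\|u_k-v_k\|\to\varepsilon,\qquad Tu_k-u_k\to0,\qquad Tv_k-v_k\to0.
\]
In particular, $Tu_k-Tv_k\not\to0$. The weak limits $u\ne v$ provided by (T5) belong to $\cK$ by (T4), and $\|u-v\|\le\varepsilon<\kappa$. This is a contradiction.
\end{proof}

Consider the closed set
\[
A:=\{v\in X\mid J(T^nv)\ge0\text{ for all }n\ge0\}.
\]
It contains $\cK$, because $2J\ge M=0$ there.

\begin{Lem}\label{L:limit}
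For every $v\in A$, the limit $\omega(v):=\lim_nT^nv$ exists and belongs to $\cK$. Moreover, if $v'\in A$ is sufficiently close to $v$ and $J(\omega(v'))=J(\omega(v))$, then $\omega(v')=\omega(v)$.
\end{Lem}
\begin{proof}
Set $v_n:=T^nv$ and $d_n:=\|v_{n+1}-v_n\|$. By \eqref{e-descent}, $J(v_n)$ is nonincreasing and $\sum_nd_n^2\le2J(v)$. Suppose that $\|v_n\|\to\infty$. For $n\gg1$, Lemma \ref{L:bdd} then gives $1<|M(v_n)|\le d_n\|v_n\|$, whence
\[
\|v_{n+1}\|\le\|v_n\|+d_n\le(1+d_n^2)\|v_n\|.
\]
This is impossible, since $\prod_n(1+d_n^2)<\infty$. So $v_n$ has a bounded subsequence. As $J(v_n)$ converges, Lemma \ref{L:stable} applied to late terms of this subsequence shows that the whole sequence $v_n$ is Cauchy. Its limit $u=\omega(v)$ lies in $\cK$ because $T$ is continuous.

Now take $\delta$ from Lemma \ref{L:stable} with $\varepsilon=\kappa/3$ and $R=\|u\|+\kappa/3$. Fix $n$ such that
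\[
\|T^nv-u\|<\kappa/3\quad\text{and}\quad J(T^nv)<J(u)+\delta.
\]
These inequalities persist for $v'$ near $v$. If also $v'\in A$ and $J(\omega(v'))=J(u)$, then all the iterates of $v'$ have energy at least $J(u)$. Thus Lemma \ref{L:stable} applies to $T^nv'$ and gives $\|\omega(v')-u\|<2\kappa/3$, i.e., $\omega(v')=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:abstract} (b)]
Suppose that $J(\cK\setminus\{0\})=\{\beta_1,\dots,\beta_m\}$. Choose a set $\cK^+$ containing exactly one point of each pair $\pm u\in\cK\setminus\{0\}$, and define the nonempty sets
\[
A_i:=\{v\in A\mid\omega(v)\in\cK^+,\ J(\omega(v))=\beta_i\},\qquad i\in\{1,\dots,m\}.
\]
Since $\omega$ is odd, Lemma \ref{L:limit} shows that no point of $A_i$ lies in the closure of $-A_i$. Hence the odd continuous function
\[
h_i(v):=\dist(v,-A_i)-\dist(v,A_i)
\]
has no zeros on $A_i\cup(-A_i)$. Therefore $h:=(h_1,\dots,h_m)\colon X\to\R^m$ has no zeros on $A\setminus\Omega$, where
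\[
\Omega:=\{v\in X\mid T^nv\to0\}.
\]
By \eqref{e-small}, $\Omega=\bigcup_n(T^n)^{-1}(B_r)$, so $\Omega$ is an open symmetric neighbourhood of $0$. By \eqref{e-descent}, $\Omega\subset A$, and so $\partial\Omega\subset A\setminus\Omega$.

Let $Y\subset X$ be a subspace of dimension $m+1$. The set $\Omega\cap Y$ is bounded, because $J\ge0$ on it, and its boundary in $Y$ is contained in $\partial\Omega$. The Borsuk--Ulam theorem \cite[Proposition II.5.2]{Struwe} states that every odd continuous map from the boundary of a bounded open symmetric neighbourhood of $0\in\R^{m+1}$ into $\R^m$ has a zero. Applying it to $h$, we reach a contradiction.
\end{proof}

\section{Properties of the energy functional}\label{S:prop}

We now construct $I$ and $T$ on $X=\cV$, with $G=\Z^3$, and verify (T1)--(T5). Assumption (F5) enters only through the following inequality.

\begin{Prop}\label{P:point}
For a.e.\ $x\in\rr$, all $\UU,\VV\in\rr$, and all $t\ge0$,
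\begin{equation}\label{e-point}
F(x,\VV)\ge F(x,\UU)+tf(x,\UU)\cdot\VV-\frac{1+t^2}{2}f(x,\UU)\cdot\UU.
\end{equation}
In particular ($t=1$), $F(x,\cdot)$ is convex.
\end{Prop}
\begin{proof}
We omit $x$. Since $F\ge0=F(0)$, we have $f(0)=0$, and the case $\UU=0$ is trivial. Let $\UU\ne0$, $a:=f(\UU)$, and $p:=a\cdot\UU\ge2F(\UU)>0$. By (F3) and (N3), the function
\[
\phi(\VV):=F(\VV)-\frac{(a\cdot\VV)_+^2}{2p}
\]
is coercive, so it has a minimizer $\VV_0$. We claim that $\phi(\VV_0)\ge F(\UU)-p/2$. If $a\cdot\VV_0\le0$, this holds because $\phi(\VV_0)\ge0$. Otherwise, $\nabla\phi(\VV_0)=0$ reads $f(\VV_0)=(a\cdot\VV_0)a/p$. Then $f(\VV_0)\cdot\UU=f(\UU)\cdot\VV_0>0$, and the claim is exactly (F5). We conclude by observing that $(a\cdot\VV)_+^2/(2p)\ge t\,a\cdot\VV-t^2p/2$ for $t\ge0$.
\end{proof}

For $v\in\cV$, define
\[
I(v):=\min_{\UU\in v+\cW}\int_{\rr}F(x,\UU)\,dx.
\]
The minimum exists: the integral is coercive on $L^\Phi$ by \eqref{e-growth}, and weakly lower semicontinuous because it is convex and G\^ateaux differentiable. We call every minimizer a \emph{lift} of $v$. By convexity, $\UU\in v+\cW$ is a lift of $v$ if and only if
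\begin{equation}\label{e-orth}
\int_{\rr}f(x,\UU)\cdot w\,dx=0\quad\text{for all }w\in\cW.
\end{equation}

Lifts need not be unique without (F2), but $P(v):=f(\cdot,\UU)$ is the same for all of them. Indeed, if $\UU_1,\UU_2$ are lifts of $v$ and $\VV\in L^\Phi$, then \eqref{e-orth} and convexity give
\[
\int_{\rr}f(x,\UU_1)\cdot\VV\,dx=\int_{\rr}f(x,\UU_1)\cdot(\UU_2+\VV-\UU_1)\,dx\le\int_{\rr}F(x,\UU_2+\VV)\,dx-I(v).
\]
Equality holds at $\VV=0$, and differentiating there we get $f(\cdot,\UU_1)=f(\cdot,\UU_2)$.

We can therefore define $Tv\in\cV$ by $(Tv|u)=\int_{\rr}P(v)\cdot u\,dx$ for all $u\in\cV$. By \eqref{e-orth},
\begin{equation}\label{e-T}
(Tv|u)=\int_{\rr}P(v)\cdot\VV\,dx\quad\text{for all }u\in\cV\text{ and }\VV\in u+\cW.
\end{equation}
By periodicity, $I$ is $\Z^3$-invariant and $T$ is $\Z^3$-equivariant.

\begin{Lem}\label{L:T123}
(T1)--(T3) hold. Moreover, if $v$ ranges over a bounded subset of $\cV$, then its lifts are bounded in $L^\Phi$ and $P(v)$ is bounded in $L^\Psi$.
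\end{Lem}
\begin{proof}
To get (T1), integrate \eqref{e-point} with $\UU$ and $\VV$ lifts of $v$ and $u$, and use \eqref{e-T}. Next, \eqref{e-Phi} and \eqref{e-growth} yield
\[
c_2\int_{\rr}\Phi(|\UU|)\,dx\le I(v)\le c_1\int_{\rr}\Phi(|v|)\,dx\le C\|v\|^6,
\]
which proves (T2) and the bounds.

Let $v_n$ be as in (T3), with lifts $\UU_n$. Since $I(v_n)\le\|v_n\|^2/2$, \eqref{e-Phi} gives, for every ball $B$ and every $\varepsilon>0$,
\[
\frac{1}{\|v_n\|^2}\int_B|\UU_n|^2\,dx\le\frac{\varepsilon}{2c_2}+\frac{C_\varepsilon|B|}{\|v_n\|^2}.
\]
Thus $\UU_n/\|v_n\|\to0$ in $L^2_\textup{loc}$. As $\nabla\times v_n=\nabla\times\UU_n$, every weak limit point of $v_n/\|v_n\|$ is curl-free, hence zero.
\end{proof}

\subsection{Weak continuity}

The next proof combines a div-curl lemma \cite{Murat} with Minty's monotonicity argument \cite{Minty}. A div-curl lemma is also used for Maxwell's equations in \cite{Man2}.

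\begin{Prop}\label{P:weak}
(T4) and (T5) hold.
\end{Prop}
\begin{proof}
Let $v_n\wto v$ in $\cV$, let $\UU_n=v_n+w_n$ be lifts, and set $P_n:=P(v_n)$. It suffices to prove (T4) along a subsequence of any given subsequence. By Lemma \ref{L:T123}, we may thus assume that $w_n\wto w$ in $\cW$ and $P_n\wto P$ in $L^\Psi$. Then $\UU_n\wto\UU:=v+w$ in $L^\Phi$.

Fix $\zeta\in\cC_c^\infty(\rr)$ with $0\le\zeta\le1$, supported in a ball $B$. Write $w_n-w=\nabla\xi_n$, where $\xi_n$ has mean zero on $B$. By Poincar\'e's inequality, $\xi_n\wto0$ in $H^1(B)$. We have
\[
\zeta(\UU_n-\UU)=R_n+\nabla(\zeta\xi_n),\qquad R_n:=\zeta(v_n-v)-\xi_n\nabla\zeta.
\]
Here $R_n\wto0$ in $\cD$, with supports in $B$, so $|R_n|_\Phi\to0$ by Lemma \ref{L:Lions}. The term $\nabla(\zeta\xi_n)$ is curl-free and lies in $L^\Phi$, so it belongs to $\cW$. From \eqref{e-orth} we infer
\begin{equation}\label{e-divcurl}
\int_{\rr}\zeta P_n\cdot(\UU_n-\UU)\,dx=\int_{\rr}P_n\cdot R_n\,dx\to0.
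\end{equation}

For $\VV\in L^\Phi$, convexity used twice gives
\[
F(x,\VV)\ge F(x,\UU_n)+P_n\cdot(\VV-\UU_n)\ge F(x,\UU)+f(x,\UU)\cdot(\UU_n-\UU)+P_n\cdot(\VV-\UU_n).
\]
Multiplying by $\zeta$, integrating, and using \eqref{e-divcurl}, we find
\[
\int_{\rr}\zeta\bigl(F(x,\VV)-F(x,\UU)-P\cdot(\VV-\UU)\bigr)\,dx\ge0.
\]
Differentiation at $\VV=\UU$ shows that $P=f(\cdot,\UU)$, since $\zeta$ is arbitrary. As \eqref{e-orth} passes to weak limits, $\UU$ is a lift of $v$. Hence $P=P(v)$ and $Tv_n\wto Tv$.

Next, we use in turn \eqref{e-T}, (F4), and convexity:
\[
\begin{split}
2J(v_n)-M(v_n)&=\int_{\rr}P_n\cdot\UU_n-2F(x,\UU_n)\,dx\ge\int_{\rr}\zeta\bigl(P_n\cdot\UU_n-2F(x,\UU_n)\bigr)\,dx\\
&\ge\int_{\rr}\zeta\bigl(P_n\cdot\UU-2F(x,\UU)-P_n\cdot(\UU_n-\UU)\bigr)\,dx.
\end{split}
\]
By \eqref{e-divcurl}, the last integral tends to $\int_{\rr}\zeta\bigl(P\cdot\UU-2F(x,\UU)\bigr)\,dx$. Letting $\zeta$ increase to $1$, we obtain (T4).

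Finally, let $u_n,v_n$ be as in (T5) and put $e_n:=Tu_n-Tv_n$. By Lemma \ref{L:T123}, $e_n$ is bounded and
\[
\|e_n\|^2=\int_{\rr}\bigl(P(u_n)-P(v_n)\bigr)\cdot e_n\,dx\le C|e_n|_\Phi,
\]
so $|e_n|_\Phi\not\to0$. Lemma \ref{L:Lions} provides $z_n\in\Z^3$ such that, along a subsequence, $z_n*e_n\wto e\ne0$. We may also assume that $z_n*u_n\wto u$ and $z_n*v_n\wto v$. Then $Tu-Tv=e$ by (T4), hence $u\ne v$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

If $\UU$ is a lift of $v\in\cV$, then \eqref{e-T} gives
\begin{equation}\label{e-EJ}
E(\UU)=J(v),\qquad E'(\UU)(u+w)=(v-Tv|u)\quad\text{for all }u\in\cV,\ w\in\cW.
\end{equation}
The only lift of $0$ is $0$. By Lemma \ref{L:Hel}, every element of $\fN$ satisfies \eqref{e-orth}, so it is a lift of its $\cV$-component. Consequently, $\fN$ is the set of all lifts of points of $\cN$, and the lifts of points of $\cK$ are critical points of $E$. In view of Lemma \ref{L:T123} and Proposition \ref{P:weak}, Theorem \ref{T:abstract} applies.

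\begin{proof}[Proof of Theorem \ref{T:main}]
\textit{(a)} By \eqref{e-EJ}, $\inf_\fN E=c$. Any lift of the point given by Theorem \ref{T:abstract} \textit{(a)} has the required properties.

\textit{(b)} If $F$ is even, then $I$ is even and $T$ is odd. Suppose that $\cK$ consists of finitely many $\Z^3$-orbits. Then $J(\cK)$ is finite. If $u,v\in\cV$ are not both zero, then $z*u\wto0$ as $|z|\to\infty$, and so
\[
\|z*u-v\|^2\to\|u\|^2+\|v\|^2>0.
\]
Hence the nonzero values of $\|z*u-v\|$, $z\in\Z^3$, have a positive infimum. Letting $u,v$ run over representatives of the orbits, we get $\kappa>0$, which contradicts Theorem \ref{T:abstract} \textit{(b)}.

There are thus $v_n\in\cK\setminus\{0\}$, $n\ge1$, lying in pairwise distinct orbits. Their lifts $\UU_n\in\fN$ solve \eqref{e-curl}. They lie in pairwise distinct orbits too, because translations preserve the decomposition $\cV\oplus\cW$.
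\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDF} A. Azzollini, V. Benci, T. D'Aprile, D. Fortunato: {\em Existence of static solutions of the semilinear Maxwell equations}, Ric. Mat. {\bf 55} (2006), 283--297.

\bibitem{BarDing} T. Bartsch, Y. Ding: {\em On a nonlinear Schr\"odinger equation with periodic potential}, Math. Ann. {\bf 313} (1999), 15--37.

\bibitem{BM1} T. Bartsch, J. Mederski: {\em Ground and bound state solutions of semilinear time-harmonic Maxwell equations in a bounded domain}, Arch. Ration. Mech. Anal. {\bf 215} (2015), 283--306.

\bibitem{BM2} T. Bartsch, J. Mederski: {\em Nonlinear time-harmonic Maxwell equations in an anisotropic bounded medium}, J. Funct. Anal. {\bf 272} (2017), 4304--4333.

\bibitem{BenFor} V. Benci, D. Fortunato: {\em Towards a unified field theory for classical electrodynamics}, Arch. Ration. Mech. Anal. {\bf 173} (2004), 379--414.

\bibitem{GT} D. Gilbarg, N. S. Trudinger: {\em Elliptic partial differential equations of second order}, second ed., Springer-Verlag, Berlin, 1983.

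\bibitem{Man1} R. Mandel: {\em Dual variational methods for static nonlinear Maxwell's equations}, arXiv:2109.00826.

\bibitem{Man2} R. Mandel: {\em Dual variational methods for time-harmonic nonlinear Maxwell's equations}, arXiv:2505.00992.

\bibitem{Med21} J. Mederski: {\em General class of optimal Sobolev inequalities and nonlinear scalar field equations}, J. Differential Equations {\bf 281} (2021), 411--441.

\bibitem{Med15} J. Mederski: {\em Ground states of time-harmonic semilinear Maxwell equations in $\R^3$ with vanishing permittivity}, Arch. Ration. Mech. Anal. {\bf 218} (2015), 825--861.

\bibitem{MSS} J. Mederski, J. Schino, A. Szulkin: {\em Multiple solutions to a nonlinear curl-curl problem in $\R^3$}, Arch. Ration. Mech. Anal. {\bf 236} (2020), 253--288.

\bibitem{Minty} G. J. Minty: {\em On a ``monotonicity'' method for the solution of nonlinear equations in Banach spaces}, Proc. Nat. Acad. Sci. U.S.A. {\bf 50} (1963), 1038--1041.

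\bibitem{Murat} F. Murat: {\em Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 5} (1978), 489--507.

\bibitem{PhamLe} T. Pham Dinh, H. A. Le Thi: {\em Convex analysis approach to d.c.\ programming: theory, algorithms and applications}, Acta Math. Vietnam. {\bf 22} (1997), 289--355.

\bibitem{Quittner} P. Quittner: {\em Boundedness of trajectories of parabolic equations and stationary solutions via dynamical methods}, Differential Integral Equations {\bf 7} (1994), 1547--1556.

\bibitem{RaoRen} M. M. Rao, Z. D. Ren: {\em Theory of Orlicz spaces}, Marcel Dekker, New York, 1991.

\bibitem{Schino} J. Schino: {\em Ground state, bound state, and normalized solutions to semilinear Maxwell and Schr\"odinger equations}, Ph.D. thesis, Institute of Mathematics of the Polish Academy of Sciences, arXiv:2207.07461.

\bibitem{Struwe} M. Struwe: {\em Variational methods}, fourth ed., Springer-Verlag, Berlin, 2008.

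\bibitem{SzWe} A. Szulkin, T. Weth: {\em Ground state solutions for some indefinite variational problems}, J. Funct. Anal. {\bf 257} (2009), 3802--3822.

\bibitem{WeiWeth} J. Wei, T. Weth: {\em Radial solutions and phase separation in a system of two coupled Schr\"odinger equations}, Arch. Ration. Mech. Anal. {\bf 190} (2008), 83--106.

\end{thebibliography}
\end{document}
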